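# Nash, Strong and Subgame-Perfect Equilibria in Concurrent Stochastic Games, with and without Lossy Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rational verification asks whether a property holds in some, or in all, equilibria of a multi-agent system. We study it for concurrent stochastic games in which players randomise independently, may use infinite memory, and do not observe each other's actions. Goals are conjunctions of almost-sure and positive-probability LTL objectives. Our main result is that, on finite arenas, the problem is 2EXPTIME-complete for Nash, strong, coalition-proof and subgame-perfect equilibria. The proof reduces equilibrium synthesis to a betting game of perfect information, and that game to a finite turn-based stochastic parity game. We then answer the question of Stan, Najib, Lin and Abdulla on Nash equilibria over lossy channels. Verification is undecidable for two players with almost-sure reachability goals, and decidable for any number of players with almost-sure safety goals and properties.

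## 1 Introduction

A system of self-interested agents need only be correct on the behaviours that rational agents would choose. Rational verification therefore checks a specification against the equilibria of a game. In probabilistic systems, natural goals are $\mathrm{AS}(\varphi)$ and $\mathrm{NZ}(\varphi)$: the temporal formula $\varphi$ should hold almost surely, or with non-zero probability.

Stan, Najib, Lin and Abdulla [1] introduced concurrent stochastic lossy channel games and studied the verification of their *core*, a cooperative solution concept. They left open the case of Nash equilibria and their strong and coalition-proof variants, which they describe as challenging even on finite arenas.

The core can be analysed one coalition at a time, because the other players may choose a response to each deviation. An equilibrium is a single strategy profile that must deter all deviations at once. Its players share no randomness, and they may never know for certain whether somebody has deviated, or who.

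**Contributions:** We prove three results.

- On finite arenas, rational verification is 2EXPTIME-complete for Nash, strong, coalition-proof and subgame-perfect equilibria, when goals are arbitrary conjunctions of qualitative LTL objectives (Theorem 13).
- On lossy channel arenas, it is undecidable for all four concepts, already with two players and almost-sure reachability goals (Theorem 15).
- On lossy channel arenas with almost-sure safety goals and properties, it is decidable for Nash, strong and coalition-proof equilibria (Theorem 16).

Qualitative problems are usually solved on the graph of the arena. The following example shows that this is impossible here.

**Example 1.** In each round, player 1 names one of players 2 and 3, and each of these two chooses *stop* or *go*. If both stop, the play enters a sink *done*. If both go, it enters a sink *clash*. If only player $i$ goes, a coin of bias $p_i\in(0,1)$ is tossed, and the next state shows only the coin and the name. Player 1 has a trivial goal. Player $i\in\{2,3\}$ wants a positive probability that *clash* is reached or the other player is named infinitely often.

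Consider a Nash equilibrium that enters *done* at once, so that players 2 and 3 lose. By induction, each of them can reach every sink-free history consistent with player 1's strategy, so the other must stop there. If player $i$ always goes, player 1 must almost surely end up naming $i$ forever. This is impossible if $p_2=p_3$. Otherwise it can be done by following the empirical frequency.

Thus the equilibrium exists exactly when $p_2\ne p_3$. It needs infinite memory, since with finite memory the two deviations would induce finite Markov chains with the same graph.

**Related Work:** The closest work is by Gutierrez et al. [2]. They state 2EXPTIME-completeness for Nash equilibria on finite arenas when each goal is a single formula $\mathrm{AS}(\varphi)$, and remark that $\mathrm{NZ}$ goals can be treated alike. That statement is a special case of Theorem 13, and we claim no priority for it. Our proof is independent of [2] and addresses the obstacles raised later in [1]. We know of no earlier decidability result in this model for conjunctive goals or for the other three concepts.

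When players maximise probabilities, constrained existence of Nash equilibria is undecidable [3, 4]. It is decidable for turn-based games if all payoffs are required to be 0 or 1 [3]. Extreme risk-sensitive equilibria are decidable in concurrent *stopping* games [5]. Corollary 14 extends both positive results to all finite concurrent arenas. Unidentified deviators are handled by the suspect game [6] for pure strategies on deterministic arenas. Independent randomisation against a single opponent is studied in [7].

Several of our ingredients have precedents. Statistical tests identify deviators in [8] and environments in [9, 10]. Certifying null sets by bets goes back to Ville (see [11]), and Lemma 8 adapts an argument of Martin [12]. Nested fixed points are encoded in real arithmetic in [13]. A different local-to-global principle for concurrent parity games appears in [14]. Using ever longer channel contents to make a risk summable is an idea from [15].

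**Organization:** Sections 2 and 3 fix the tools and the model. Section 4 expresses equilibria by *claims*. Section 5 translates claims into the betting game, which Section 6 solves. Sections 7 and 8 give the results for finite and for lossy channel arenas, and Section 9 concludes.

## 2 Preliminaries

We identify an LTL formula with the set of paths satisfying it. Atomic propositions are sets of states. A parity condition holds if the largest priority seen infinitely often is even.

We use Lévy's zero-one law and Ville's inequality: a non-negative supermartingale started at $1$ reaches $c$ with probability at most $1/c$. We also use the following facts.

- **(F1)** Two-player games of perfect information with arbitrary move sets and Borel winning conditions are determined [16, Theorem 20.5].
- **(F2)** An LTL formula of size $m$ has a deterministic parity automaton with $2^{2^{O(m)}}$ states and $2^{O(m)}$ priorities [17]. By appearance records [18], a Muller condition on $d$ letters has one with $2^{O(d\log d)}$ states and $O(d)$ priorities. So does a conjunction of parity conditions with $d$ priorities in total.
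- **(F3)** In a parity game with $d$ priorities on an arbitrary graph, the winning region is the usual $d$-fold nested fixed point of the controllable-predecessor operator [19].
- **(F4)** In a finite turn-based stochastic parity game, both players have pure positional strategies that are optimal from every vertex. With $N$ vertices and $d$ priorities, the almost-sure winning regions are computable in time $N^{O(d)}$ [20, 21].
- **(F5)** A prenex sentence of real arithmetic of length $L$, with $w$ quantifier blocks of at most $m$ variables each, is decidable in time $L^{(2m)^{O(w)}}$ [22].

## 3 Concurrent Stochastic Games

### 3.1 Arenas and Strategies

An *arena* has players $1,\dots,n$, a countable set $S$ of states, and an initial state $s_0$. In each state, each player has a finite non-empty set of allowed actions. Each allowed joint action determines a finitely supported rational distribution on the next state. We write $\mathrm{Post}(s)$ for the set of possible successors of $s$. *Histories* and *plays* are the finite and infinite paths from $s_0$. A finite arena is given by an explicit transition table, with at least two actions per player.

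A *strategy* maps each history to a distribution on the player's allowed actions. As in [1, 2], histories contain only states, and the players draw their actions independently. Public actions can be modelled by recording them in the state. A strategy profile $\sigma$ induces a measure $\mathbb P_h^\sigma$ on the plays extending a history $h$.

A *deviation* $\tau$ of a coalition $C$ maps histories to distributions on joint actions of $C$. It induces $\mathbb P_h^{\sigma,\tau}$ when the other players follow $\sigma$. Two observations will be useful.

- **(M1)** The measure $\mathbb P_h^{\sigma,\tau}$ is an average of measures induced by pure deviations: draw all choices in advance.
- **(M2)** The uniform average of finitely many measures $\mathbb P_h^{\sigma,\tau_l}$ is induced by a deviation: at $h'$, average the $\tau_l(h')$ with weights proportional to $\mathbb P_h^{\sigma,\tau_l}(h')$.

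Given a state and a tuple $x$ of mixed actions, let $p_{x,b}$ be the distribution of the next state when $C$ plays the joint action $b$ and the others follow $x$. We write $\mathbb E_{x,b}$ for its expectation.

**Definition 2 (Lossy channel arena [1]).** States have the form $l\cdot\mu$, where $l$ is one of finitely many locations and $\mu$ is a word over a finite message alphabet. The location and the joint action determine a distribution on pairs of a new location and an operation. An operation prepends a message to $\mu$, dequeues a given last letter, or does nothing. Afterwards each message is lost independently with probability $\lambda\in(0,1)$. An action that requests a dequeue is allowed only when the dequeue is possible. Allowed actions depend only on $l$ and on the last letter of $\mu$, if any.

### 3.2 Goals and Equilibria

A measure satisfies the *atom* $\mathrm{AS}(\varphi)$ if it gives $\varphi$ probability $1$, and the atom $\mathrm{NZ}(\varphi)$ if it gives $\varphi$ positive probability. Each player $i$ has a *goal* $\Phi_i$, which is a conjunction of atoms. A *property* $\Gamma$ is any Boolean combination of atoms.

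**Definition 3.** A profile $\sigma$ is *$C$-stable at $h$* if $\mathbb P_h^\sigma$ satisfies the goal of some member of $C$, or no deviation $\tau$ of $C$ makes $\mathbb P_h^{\sigma,\tau}$ satisfy the goals of all members of $C$. The profile is

- a *Nash equilibrium* if it is $\{i\}$-stable at $s_0$ for every $i$;
- a *strong equilibrium* if it is $C$-stable at $s_0$ for every $C\neq\emptyset$;
- a *subgame-perfect equilibrium* (SPE) if it is $\{i\}$-stable at every history for every $i$.

A deviating coalition may correlate its actions, as in the coalition games of [1]. For almost-sure goals this makes no difference, by (M1).

Coalition-proof equilibria need only resist self-enforcing deviations. Here every profitable deviation is self-enforcing, because all its participants win and no subcoalition can improve further. Coalition-proof and strong equilibria therefore coincide.

For each concept X, we consider two problems.

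> *Given:* an arena, goals $(\Phi_i)_i$ and a property $\Gamma$.
>
> *E-X:* Does $\mathbb P^\sigma_{s_0}$ satisfy $\Gamma$ for some X-equilibrium $\sigma$?
>
> *A-X:* Does it do so for every X-equilibrium $\sigma$?

A-X is the complement of E-X for $\neg\Gamma$.

## 4 Verifying Equilibria

**Definition 4 (Claims).** Let $C$ be a possibly empty coalition, and let $\theta\subseteq\chi$ be given by LTL formulae. Fix a profile $\sigma$.

- The *positive claim* $k=(C,\theta)$ holds at $h$ if $\mathbb P_h^{\sigma,\tau}(\theta)>0$ for every deviation $\tau$ of $C$. We put $\Omega_k=\theta$.
- The *almost-sure claim* $k=(C,\theta,\chi)$ holds at $h$ if every deviation $\tau$ of $C$ with $\mathbb P_h^{\sigma,\tau}(\theta)=0$ has $\mathbb P_h^{\sigma,\tau}(\chi)=1$. We put $\Omega_k=\chi$.

In both cases, $C_k=C$, and $k^+$ denotes the positive claim $(C,\theta)$.

An instance of *claim synthesis* consists of a finite arena, a finite set $K$ of claims closed under $k\mapsto k^+$, and two non-empty upward-closed families $\mathcal I,\mathcal E\subseteq 2^K$, given by positive Boolean formulae. A profile is a *solution* if the set of claims holding at $h$ belongs to $\mathcal E$ for every history $h$, and also to $\mathcal I$ for $h=s_0$.

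**Proposition 5.** *On finite arenas, E-Nash, E-Strong and E-SPE reduce in polynomial time to claim synthesis.*

*Proof.* The atom $\mathrm{NZ}(\varphi)$ is the claim $(\emptyset,\varphi)$, and $\mathrm{AS}(\varphi)$ is $(\emptyset,\mathit{false},\varphi)$. The negation of an atom is again an atom. So $\Gamma$ and the goals are positive combinations of claims.

Write the conjunction of the goals of $C$ as $\mathrm{AS}(\varphi)\wedge\bigwedge_{l=1}^r\mathrm{NZ}(\psi_l)$, adding $\mathrm{NZ}(\mathit{true})$ if needed to make $r\ge1$. By (M2), some deviation satisfies it if and only if, for each $l$, some deviation satisfies $\mathrm{AS}(\varphi)\wedge\mathrm{NZ}(\psi_l)$. Hence no deviation satisfies it if and only if one of the claims $(C,\neg\varphi,\neg\varphi\vee\neg\psi_l)$ holds. Thus $C$-stability is a positive combination of claims.

Let $\mathcal I$ require $\Gamma$. Add the stability conditions to $\mathcal E$ for SPE, and to $\mathcal I$ otherwise. The number $2^n$ of coalitions is at most the size of the transition table. ∎

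## 5 The Betting Game

Fix an instance of claim synthesis. We define a deterministic game of perfect information in which Prover produces the mixed actions and Auditor chooses the successor states.

### 5.1 Rules

**Definition 6.** Prover first picks $A\in\mathcal I\cap\mathcal E$, and the game starts at $(s_0,A)$. At a position $(s,A)$, the claims in $A$ are *active*, and the game proceeds as follows.

**Plan.** Prover picks a set $A_t\in\mathcal E$ for each $t\in\mathrm{Post}(s)$, and sets $N_k,R_k\subseteq\mathrm{Post}(s)$ for each $k\in A$. We require $k\in A_t$ for $t\in N_k$, and $k^+\in A_t$ for $t\in R_k$. For positive $k$ we also require $R_k\subseteq N_k$. For inactive $k$, both sets are empty.

**Bet.** Prover picks a tuple $x$ of mixed actions. For each $k\in A$ she picks a stake $a_k\in(0,1]$ and a function $y_k:\mathrm{Post}(s)\to[-1,1]$. Every joint action $b$ of $C_k$ with $p_{x,b}(R_k)=0$ must satisfy

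$$p_{x,b}(N_k)=1\ \text{ and }\ \mathbb E_{x,b}[y_k+y_k^2]\le0\qquad\text{if $k$ is almost-sure,}\tag{1}$$

$$\mathbb E_{x,b}[(1-y_k)^2]\ge1\qquad\text{if $k$ is positive.}\tag{2}$$

For positive $k$, we further require $y_k=0$ on $R_k$ and $y_k=1$ outside $N_k$.

**Outcome.** Auditor picks one of the following.

- A *move* to $t\in\mathrm{Post}(s)$. Prover gains $\sum_{k\in A}a_ky_k(t)$, and the position becomes $(t,A_t)$. The move is an *exit* for $k$ if $t\notin N_k$. It is a *renewal* for $k$ if $k$ is positive and $t\in R_k$.
- A *waiver* of some $k\in A$. Prover gains $-a_k$.
- An *objection* to some positive $k\in A$. Prover gains $a_k$.

After a waiver or an objection, the plan stays in force and Prover bets again.

Only plans that admit a bet are legal. There always is one, namely $A_t=K$ and $N_k=R_k=\mathrm{Post}(s)$.

A claim $k$ is *upheld* in a run if one of the following holds:

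- it has infinitely many waivers or exits;
- it has finitely many objections and renewals and, if there are infinitely many moves, they form a play in $\Omega_k$.

This is a parity condition on the automaton for $\Omega_k$, extended with three priorities. Waivers and exits get a top even priority, objections and renewals get the odd one below it, and the remaining non-moves get $0$. By (F2), a deterministic parity automaton with doubly exponentially many states and exponentially many priorities checks that all claims are upheld.

Taking the product with this automaton gives a finite graph with priorities. At its *choice vertices*, Prover picks the initial set or a plan. At its *betting vertices*, she bets and Auditor picks an outcome. Each betting vertex has its own *account*, the sum of the gains made there. **Prover wins if all claims are upheld or some account is unbounded above.**

Intuitively, gains on $k$ are evidence that the play is not produced by a deviation of $C_k$, and they pay for waivers. Losses on a positive claim measure how much luck it needs, and they let Auditor pay for objections.

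**Proposition 7.** *The instance has a solution if and only if Prover wins the betting game.*

The next two subsections prove the two directions.

### 5.2 From Profiles to Bets

Fix a solution $\sigma$. Given a coalition and a set $X$ of histories, call a joint action $b$ *$X$-avoiding at $h$* if $p_{\sigma(h),b}(\{t:ht\in X\})=0$. For a Borel set $E$ of plays, consider the event that the play lies in $E$ and the coalition uses only $X$-avoiding actions from $h$ on. Let $\mathrm{val}_X(h,E)$ be the supremum of its $\mathbb P_h^{\sigma,\tau}$-probability over pure deviations $\tau$.

**Lemma 8.** *If $\mathrm{val}_X(h,E)<c<1$, there is a function $u$ from the histories extending $h$ to $[0,1]$ such that:*

- *$u(h)=c$;*
- *$\mathbb E_{\sigma(h'),b}[u(h't)]\le u(h')$ whenever $b$ is $X$-avoiding at $h'$;*
- *$u$ takes the value $1$ along every play in $E$ that extends $h$.*

The proof is in the appendix.

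For a positive claim $k=(C,\theta)$, define sets $X_\alpha$ by induction on ordinals, writing $X_{<\alpha}=\bigcup_{\beta<\alpha}X_\beta$. A *certificate of level $\alpha$ at $h$* is a function $g$ from the histories extending $h$ to $[0,1]$ such that:

- $g(h)>0$;
- $\mathbb E_{\sigma(h'),b}[g(h't)]\ge g(h')$ whenever $b$ is $X_{<\alpha}$-avoiding at $h'$;
- $g$ takes the value $0$ along every play outside $\theta$ that extends $h$.

Let $X_\alpha$ be the set of histories having such a certificate. These sets increase and eventually stabilise at a set $X^k$.

For an almost-sure claim $k=(C,\theta,\chi)$, put $X^k=\{h:\mathrm{val}_{X^{k^+}}(h,\neg\chi)=0\}$.

**Lemma 9.** *If $k$ holds at $h$, then $h\in X^k$.*

*Proof.* Let $k=(C,\theta)$ and $X=X^k$. Every $h\notin X$ has $\mathrm{val}_X(h,\neg\theta)=1$, since otherwise Lemma 8 gives a certificate $g=1-u$. In particular, every such $h$ has an $X$-avoiding action. So there is a deviation $\tau_h$ that stays outside $X$ and gives $\neg\theta$ probability at least $3/4$.

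Follow $\tau_h$ until, at some $h'$, the conditional probability of $\neg\theta$ falls below $1/2$. Then switch to $\tau_{h'}$, and so on. Each stage ends with probability at most $1/2$, so almost surely some stage lasts forever. By Lévy's law the play is then almost surely outside $\theta$. Thus $k$ fails at $h$.

Now let $k=(C,\theta,\chi)$ and $h\notin X^k$. Some deviation stays outside $X^{k^+}$ after $h$ and gives $\neg\chi$ a probability $c>0$. Follow it until the conditional probability of $\neg\chi$ falls below $c/2$. Then switch to a deviation that makes $\theta$ null, which exists by the first part. With positive probability no switch occurs, and in that case the play is almost surely in $\neg\chi\subseteq\neg\theta$. So $\theta$ is null and $\chi$ is not almost sure, and $k$ fails at $h$. ∎

We now describe Prover's strategy. When the moves so far form the history $h$, she uses $x=\sigma(h)$ and the active set $\{k:h\in X^k\}$. This is legal by Lemma 9 and upward closure. She treats each active claim separately.

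**Almost-sure claims.** Put $R_k=\{t:ht\in X^{k^+}\}$. Let $N_k$ be the set of successors possible under $X^{k^+}$-avoiding actions. Then $ht\in X^k$ for all $t\in N_k$.

Prover keeps a function $u$ from Lemma 8, with $X=X^{k^+}$, $E=\neg\chi$ and $c=1/2$. She takes a new one whenever $u$ reaches $1$, and after each exit if $k$ is then active. With $f(z)=z/2-z^2/4$, she bets
$$y_k(t)=f(u(ht))-f(u(h)).$$
Put $\Delta=u(ht)-u(h)$. Then $y_k=\Delta(1-u(h))/2-\Delta^2/4$ and $|y_k|\le|\Delta|/2$. Hence $y_k+y_k^2\le\Delta(1-u(h))/2$, which gives (1). Each passage of $u$ from $1/2$ to $1$ adds $1/16$ to the sum of the $y_k$.

**Positive claims.** Prover keeps a certificate $g$ of some level $\alpha$, which has been positive since she adopted it. Put $r(t)=\ln(g(ht)/g(h))\in[-\infty,\infty)$. Call $t$ a *descent* if $ht\in X_{<\alpha}$. She sets
$$R_k=\{t: t\text{ is a descent or }r(t)>\tfrac12\},\qquad N_k=R_k\cup\{t:r(t)\ge-\tfrac12\},$$
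and $y_k=-2r$ on $N_k\setminus R_k$. After a descent she adopts a certificate of lower level. After any other move in $N_k$, the function $g$ is still a certificate, and she keeps it. In both cases $ht\in X^k$. After an exit she adopts any certificate, if $k$ is then active.

Outside $R_k$ we have $(1-y_k)^2\ge4e^r-3$. For $|r|\le1/2$ this follows from $e^r\le1+r+r^2$, and for $r<-1/2$ the right side is negative. An action $b$ with $p_{x,b}(R_k)=0$ is $X_{<\alpha}$-avoiding, so $\mathbb E_{x,b}[e^r]\ge1$. This gives (2).

**Stakes.** Cut the run into *phases* for $k$, each ending with a waiver, exit or descent of $k$. For a phase starting at $h$ with $k$ active, let $L=1$ if $k$ is almost-sure, and $L=2\ln(1/g(h))$ if $k$ is positive. The running sum of the $y_k$ within the phase is at least $-L$. For positive $k$, this holds because a move that does not end the phase satisfies
$$y_k(t)\ge-2r(t)+\mathbf 1[t\in R_k],\tag{3}$$
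the terms $r$ telescope, and a move that ends the phase has $y_k\ge0$.

In the $m$-th phase Prover stakes $2^{-m}/(1+L)$. She then loses at most $2^{-m}$ on $k$ in that phase, including a final waiver. So her total gain on each claim stays above $-1$.

Suppose some $k$ is not upheld. It has finitely many waivers and exits, hence finitely many descents, hence a last phase with a constant stake.

- If $k$ is almost-sure, the moves form a play outside $\chi$, so $u$ reaches $1$ infinitely often.
- If $k$ is positive, $g$ stays positive, so the moves cannot form a play outside $\theta$. Hence there are infinitely many objections or renewals.

In both cases the gain on $k$ tends to infinity, using (3) in the second. So does the total gain, and one of the finitely many accounts is unbounded. Prover wins.

### 5.3 From Bets to Profiles

Fix a winning strategy of Prover. We run it against an Auditor who keeps every account bounded above, whichever moves are made.

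Write each stake as $a_k=\kappa2^{-j}$ with $j\in\mathbb N$ and $\kappa\in[1,2)$. Auditor keeps a *ledger* for each triple $(v,k,j)$, where $v$ is a betting vertex. This ledger is *current* if the present bet is at $v$ and its stake on $k$ has exponent $j$.

A ledger holds three numbers $Y,W,O$, initially $0$, which change only when it is current. A move to $t$ adds $\kappa y_k(t)$ to $Y$. A waiver of $k$ adds $\kappa$ to $W$. An objection to $k$ adds $\kappa$ to $O$. The account of $v$ therefore equals
$$\sum_{k,j}2^{-j}(Y-W+O)_{(v,k,j)}.$$

Auditor applies the first rule that fits, breaking ties in a fixed order.

- **(R1)** If a current ledger has $Y-W+O>j$, waive its claim.
- **(R2)** If a current ledger of a positive claim has $Y+2O\le0$, object to that claim.
- **(R3)** Make an arbitrary move.

Each rule preserves $Y-W+O\le j+2$ in every ledger. So no account exceeds $|K|\sum_j(j+2)2^{-j}=6|K|$. As Prover wins, **every run following these rules upholds all claims.**

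Rule (R3) is always reached eventually. Otherwise, from some time on all values $Y$ are frozen. Each ledger then receives finitely many objections, and hence finitely many waivers. A ledger with $j\ge2$ that is unused at that time receives at most one objection and no waiver. So there are finitely many waivers in all. Some claim then has infinitely many objections and is not upheld, a contradiction.

Each history $h$ thus determines a finite run whose moves spell $h$ and which ends with a bet to which (R3) applies. Let $\sigma(h)$ be the tuple $x$ of this bet, and let $A(h)$ be the active set. It suffices to show that every $k\in A(h)$ holds at $h$.

**Lemma 10.** *Let $\mathbb Q$ be a probability measure on the plays extending $h$. Suppose that almost surely $k$ has no exit after $h$, and that at each move the conditional expectation of $e^{\kappa y_k/2}$ is at most $1$. Then almost surely $k$ has finitely many waivers.*

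*Proof.* Fix a ledger of $k$. Let $Y'$ be the change in $Y$ since $h$, and let $M\ge0$ be the running maximum of $-Y'$. The current ledger is determined by the history, so $e^{Y'/2}$ is a supermartingale.

Suppose $Y'+M/2\ge z$ at a time when $\lfloor M\rfloor=m$. Then $Y'$ has risen by at least $z+(m-1)/2$ since it first became at most $-m$. Ville's inequality, applied from each of these stopping times, gives
$$\mathbb Q\big(Y'+M/2\ge z\text{ at some time}\big)\le\sum_{m\ge0}e^{-z/2-(m-1)/4}\le6e^{-z/2}.$$

By (R2), $O$ is at most $2$ plus half the running maximum of $-Y$. Hence $Y+O\le Y'+M/2+c$ for a constant $c$, and $c=2$ works if the ledger is unused at $h$. A waiver requires $W<Y+O-j$ and adds at least $1$ to $W$. So each ledger almost surely has finitely many waivers.

Moreover, a ledger unused at $h$ has a waiver with probability at most $6e^{-(j-2)/2}$. These bounds are summable over the ledgers, and the Borel–Cantelli lemma concludes. ∎

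**Positive claims hold.** Let $k=(C,\theta)\in A(h)$. By (M1), it suffices to consider a pure deviation $\tau$. Put $\mathbb P=\mathbb P_h^{\sigma,\tau}$. We define a measure $\mathbb Q$ by replacing each one-step distribution $p$ of $\mathbb P$ with a distribution $q$.

If $p(R_k)>0$, let $q$ be concentrated on one $t\in R_k$ with $p(t)>0$. This move is a renewal, and $y_k(t)=0$. Otherwise put
$$q(t)=\frac{p(t)\,\mathbf 1_{N_k}(t)\,e^{-2\kappa y_k(t)}}{Z},$$
where $Z$ normalises. We have $\mathbf 1_{N_k}e^{-2y_k}\ge(1-y_k)^2$ and $\kappa\ge1$. So (2) and Jensen's inequality give $Z\ge1$. It follows that $\mathbb E_q[e^{2\kappa y_k}]\le1$, and hence $\mathbb E_q[e^{\kappa y_k/2}]\le1$.

Under $\mathbb Q$ there is no exit for $k$, so $k$ stays active and Lemma 10 applies. Since $k$ is upheld, $\mathbb Q$-almost every play lies in $\theta$ and has finitely many objections and renewals for $k$.

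Consider such a play. By (R2), a ledger of $k$ receives an objection before it is first used in a move. So only finitely many ledgers of $k$ are used in moves. In each of them $O$ is bounded, and (R2) ensures $Y\ge-2O-2$. Therefore the running sum of $\kappa y_k$ over all moves is bounded below.

Except at the finitely many renewals, $p(t)/q(t)\ge e^{2\kappa y_k(t)}$. So the ratios $\mathbb P(h')/\mathbb Q(h')$ are bounded away from $0$ over the prefixes $h'$ of the play.

Let $F_\delta$ be the set of plays on which all these ratios are defined and at least $\delta$. For some $\delta>0$ we have $\mathbb Q(\theta\cap F_\delta)>0$. The inequality $\mathbb P(B)\ge\delta\,\mathbb Q(B\cap F_\delta)$ holds for cylinders $B$, and hence for all Borel sets. Thus $\mathbb P(\theta)>0$.

**Almost-sure claims hold.** Let $k=(C,\theta,\chi)\in A(h)$. By (M1), it suffices to consider a pure deviation $\tau$ with $\mathbb P_h^{\sigma,\tau}(\theta)=0$.

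Suppose that, at a history of positive probability, $\tau$ plays an action $b$ with $p_{x,b}(R_k)>0$. Then with positive probability the play reaches a history where $k^+$ is active. By the previous case $k^+$ holds there, so $\theta$ has positive probability, a contradiction.

Hence (1) applies at every step, and there is no exit for $k$. As $e^y\le1+y+y^2$ on $[-1,1]$, we have $\mathbb E_{x,b}[e^{y_k}]\le1$. Jensen's inequality gives $\mathbb E_{x,b}[e^{\kappa y_k/2}]\le1$. By Lemma 10, $k$ almost surely has finitely many waivers. Since $k$ is upheld, the play almost surely lies in $\chi$.

This completes the proof of Proposition 7. ∎

## 6 The Betting Game is Effective

We first solve each betting vertex in isolation, and then combine the answers.

### 6.1 Local Games

Let $D_v$ be the set of outcomes at a betting vertex $v$, so that $|D_v|\le|S|+2|K|$. Let $\mathcal F$ be a family of non-empty subsets of $D_v$. In the *local game*, the players repeat the bet and outcome steps of $v$ forever. Prover wins if her total gain is unbounded above, or if the set of outcomes chosen infinitely often belongs to $\mathcal F$. If she has a winning strategy, we call $\mathcal F$ *enforceable* at $v$.

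The family of all non-empty subsets is enforceable. The empty family is not, because every bet has an outcome of non-positive gain.

**Lemma 11.** *Enforceability is decidable in time doubly exponential in the size of the instance.*

*Proof.* Consider the variant in which Prover wins as soon as her gain reaches $1$, and otherwise wins according to $\mathcal F$. A winning strategy in the local game wins the variant. Conversely, she wins the local game by restarting a winning strategy of the variant whenever it has gained $1$.

By (F2), take a deterministic parity automaton for $\mathcal F$, with an exponential state set $Q$, transition function $\delta$, and $d=O(|D_v|)$ priorities. The variant is a parity game on $Q\times\mathbb R$. By (F3), its winning region is a nested fixed point of
$$\Psi(X_1,\dots,X_d)=\big\{(q,z):z\ge1\ \vee\ \exists\text{ bet }\forall o\in D_v\ \ (\delta(q,o),z+\mathrm{gain}(o))\in X_{\mathrm{priority}(q)}\big\}.$$

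The subsets of $Q\times\mathbb R$ that are upward closed in $z$ are preserved by $\Psi$ and by arbitrary unions and intersections. So all the fixed points can be evaluated among these sets. Each fibre of such a set is empty, all of $\mathbb R$, or an open or closed ray. The set is therefore coded by $2|Q|$ reals. Legal bets and their gains are described by polynomial inequalities, so inclusion and the graph of $\Psi$ are definable in real arithmetic.

If the graph of a monotone map $G$ is definable, its least fixed point is defined by
$$G(X)=X\ \wedge\ \forall X'\,\big(G(X')=X'\rightarrow X\subseteq X'\big),$$
and its greatest fixed point dually. Each of the $d$ nestings uses two copies of the previous formula and adds one quantifier alternation. The final sentence has exponential length and $O(d)$ quantifier blocks. By (F5), it is decidable in doubly exponential time. ∎

### 6.2 From Local to Global

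Define a finite turn-based stochastic parity game $\mathcal H$ on the graph of the betting game. Choice vertices and priorities are unchanged. At a betting vertex $v$, Prover picks an enforceable family $\mathcal F$, Auditor picks $I\in\mathcal F$, and the outcome is drawn uniformly from $I$. The intermediate vertices have priority $0$.

A set $T$ of vertices of the betting game is *closed* if it contains every successor of each of its betting vertices, and some successor of each of its choice vertices. A closed set is *good* if Prover wins the restriction $\mathcal H|T$ almost surely from every vertex of $T$.

**Lemma 12.** *Prover's winning region $\mathit{Win}$ in the betting game is the largest good set.*

*Proof.* The winning conditions of the betting game and of the local games are independent of finite prefixes.

*Every good set $T$ is winning.* By (F4), fix a positional almost-sure winning strategy in $\mathcal H|T$. It selects a family $\mathcal F_v$ at each betting vertex $v$. In the betting game, Prover follows it at choice vertices. On the successive visits to $v$, she follows a local winning strategy for $\mathcal F_v$.

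Suppose all accounts stay bounded above. At each $v$ visited infinitely often, the outcomes chosen infinitely often form a set $I_v\in\mathcal F_v$. Let Auditor pick these sets in $\mathcal H$. The vertices visited infinitely often, with the corresponding intermediate vertices, form a bottom strongly connected component of the resulting Markov chain. Their largest priority is therefore even.

*The set $\mathit{Win}$ is good.* It is closed by prefix independence. Suppose it is not good. The Markov chain given by optimal positional strategies in $\mathcal H|\mathit{Win}$ then has a bottom component whose largest priority is odd. So the set $T\subseteq\mathit{Win}$ from which Auditor wins almost surely is non-empty.

For $v\in T$, let $I_v(\mathcal F)\in\mathcal F$ be his optimal positional choices, and put
$$\mathcal J_v=\{I_v(\mathcal F):\mathcal F\text{ enforceable at }v\}.$$
The outcomes in $\bigcup\mathcal J_v$ lead into $T$, as do all of Prover's choices from $T$ within $\mathit{Win}$.

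The family $\mathcal J_v$ meets every enforceable family, so its complement is not enforceable. By (F1), Auditor has a local strategy that keeps the gain bounded above and makes the recurring outcomes form a member of $\mathcal J_v$.

There is a finite local run, consistent with this strategy, after which it never picks an outcome outside $\bigcup\mathcal J_v$. Otherwise Prover could provoke infinitely many such outcomes. Starting the strategy after that run, we may assume it never picks one.

Let Auditor use these local strategies against a winning strategy of Prover, from a vertex of $T$. The run stays in $\mathit{Win}$, and hence in $T$. All accounts stay bounded above. At each betting vertex $v$ visited infinitely often, the recurring outcomes form $I_v(\mathcal F_v)$ for some enforceable $\mathcal F_v$.

In $\mathcal H$, let Prover pick these families and randomise over the recurring edges at choice vertices. Against Auditor's optimal strategy, the recurring vertices again form a bottom component. They lie in $T$, so their largest priority is odd. Prover has thus lost the run, a contradiction. ∎

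## 7 Decidability on Finite Arenas

**Theorem 13.** *On finite arenas, let each goal be a conjunction of $\mathrm{AS}$ and $\mathrm{NZ}$ LTL objectives, and let $\Gamma$ be a Boolean combination of such objectives. Then E-X and A-X are 2EXPTIME-complete for Nash, strong, coalition-proof and subgame-perfect equilibria.*

*Proof.* By Propositions 5 and 7, it suffices to solve the betting game. It has doubly exponentially many vertices, each with at most $2^{2^{|D_v|}}$ families. By Lemma 11, we can build $\mathcal H$ in doubly exponential time. It has exponentially many priorities.

Start with the set $T$ of all vertices. Repeatedly replace $T$ by the largest closed subset of Prover's almost-sure region in $\mathcal H|T$. Every good set survives each step, and the limit is good. By Lemma 12 the limit is $\mathit{Win}$. By (F4), this takes doubly exponential time.

For hardness, take one player with a trivial goal. Every profile is then an equilibrium of each kind. So A-X with $\Gamma=\mathrm{AS}(\varphi)$ asks whether all schedulers of a Markov decision process satisfy $\varphi$ almost surely. This problem is 2EXPTIME-hard [23]. ∎

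Since the proof decides claim synthesis in general, it has further consequences.

**Corollary 14.** *The following are decidable on finite concurrent arenas.*

1. *The problems of Theorem 13, when goals are arbitrary Boolean combinations of atoms.*
2. *The existence of a Nash equilibrium with a given payoff vector in $\{0,1\}^n$, when each player $i$ maximises the probability of an LTL formula $\varphi_i$.*
3. *The constrained existence of extreme risk-sensitive equilibria [5], without the stopping assumption. Here each player's payoff is the least, or the greatest, reward she obtains with positive probability.*

*Proof.* For 1, put each coalition's joint goal in disjunctive normal form, and exclude each disjunct as in Proposition 5.

For 2, require $\mathrm{AS}(\varphi_i)$ for the players with payoff $1$, and the claim $(\{i\},\mathit{false},\neg\varphi_i)$ for the others.

For 3, the condition "the payoff of $i$ is at least $z$" is an $\mathrm{AS}$ or $\mathrm{NZ}$ atom. Require $\{i\}$-stability for this atom for each of the finitely many rewards $z$, and express the payoff constraints in $\Gamma$. ∎

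## 8 Equilibria over Lossy Channels

### 8.1 Almost-Sure Reachability

**Theorem 15.** *On lossy channel arenas, E-X and A-X are undecidable for all four concepts. This holds for turn-based arenas with two players, where both goals and $\Gamma$ have the form $\mathrm{AS}(\Diamond T)$ for sets $T$ of locations.*

*Proof.* A lossy channel system $\mathcal L$ is *bounded* if only finitely many configurations are reachable from $l_0\cdot\epsilon$. Boundedness is undecidable [24]. One channel suffices, since several channels can be stored in one, with separators whose loss stalls the simulation.

We extend $\mathcal L$ as follows. The initial location is *init*, and *done*, *fail* and *cheat* are sinks. The index $e$ ranges over $\{0,1\}$.

| Location | Player | Choices |
|---|---|---|
| *init* | 2 | pick *done* or *cheat*, then go to that sink or to $l_0$, each with probability $1/2$ |
| locations of $\mathcal L$ | 1 | take a transition of $\mathcal L$; go to *test*; go to $\mathit{wait}_0$ |
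| *test* | 1 | dequeue a message and go to $\mathit{wait}_1$; go to *fail* |
| $\mathit{wait}_e$ | 1 | stay; go to $\mathit{gate}_e$ |
| $\mathit{gate}_e$ | 2 | dequeue a message and go to *fail*; *restart* at $l_0$ |
| $\mathit{gate}_1$, in addition | 2 | *toss*: go to *done* or to $l_0$, each with probability $1/2$ |

The goals and the property are
$$\Phi_1=\mathrm{AS}(\Diamond\{\mathit{done},\mathit{fail},\mathit{cheat}\}),\quad\Phi_2=\mathrm{AS}(\Diamond\{\mathit{fail},\mathit{cheat}\}),\quad\Gamma=\mathrm{AS}(\Diamond\{\mathit{done},\mathit{fail}\}).$$

*Suppose $\mathcal L$ is unbounded.* Choose finite runs $\rho_r$ of $\mathcal L$ ending with $m_r$ messages, where $\sum_r\lambda^{m_r}<1$.

After $r$ visits to *test*, player 1 tries to follow $\rho_r$ each time $\mathcal L$ is entered. She goes to *test* if she completes it, and to $\mathit{wait}_0$ if the play departs from it. At *test* she dequeues if she can. At $\mathit{wait}_e$ she stays until the channel is empty. Player 2 picks *done* at *init*. At a gate he dequeues if he can, and otherwise he restarts at $\mathit{gate}_0$ and tosses at $\mathit{gate}_1$.

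From every history a sink is reached almost surely, so player 1 wins. Player 2 has no influence in a sink. He already wins at *test* with an empty channel and at a gate with a non-empty one.

From any other history, whatever he does, the play is in $\mathcal L$ or in a waiting location at some point with positive probability. From then on, gates are entered only with an empty channel, and *cheat* is unreachable. The sink *fail* is reached only if all $m_r$ messages are lost on entering *test*. This has total probability at most $\sum_r\lambda^{m_r}<1$, so he cannot win.

The profile is therefore subgame-perfect, and it is strong because player 1 wins. It satisfies $\Gamma$ and violates $\Phi_2$.

*Suppose $\mathcal L$ never holds more than $m$ messages.* Let $\sigma$ be a Nash equilibrium. Player 1 can always reach a sink, so she wins under $\sigma$. Let $\tau$ be the deviation of player 2 that picks *cheat*, dequeues whenever possible, and otherwise restarts.

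Under $\tau$, the system $\mathcal L$ is entered only with an empty channel. So each entry to *test* forces *fail* with probability at least $\lambda^m$. If $\tau$ does not satisfy $\Phi_2$, there is therefore a history $h$ of positive probability, past *init*, after which the following event has positive probability: the play avoids $\mathit{gate}_1$ and the sinks, and enters $\mathit{gate}_0$ only with an empty channel.

Along $h$, player 2 has acted only at *init* and at gates with an empty channel. There, every allowed action leads to $l_0$ with probability at least $1/2$. So $h$ also has positive probability under $\sigma$. On the event above, player 2 has no further choice, so the event has the same conditional probability under $\sigma$. This contradicts $\Phi_1$.

Hence $\tau$ satisfies $\Phi_2$, and so does the equilibrium $\sigma$. Player 2 thus picks *cheat* under $\sigma$, and $\Gamma$ fails.

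For each concept, some equilibrium therefore satisfies $\Gamma$ exactly when $\mathcal L$ is unbounded, and all equilibria satisfy $\Phi_2$ exactly when $\mathcal L$ is bounded. ∎

### 8.2 Almost-Sure Safety

**Theorem 16.** *On lossy channel arenas, E-X and A-X are decidable for Nash, strong and coalition-proof equilibria if every goal is an atom $\mathrm{AS}(\Box T)$ with $T$ regular, and $\Gamma$ is a Boolean combination of such atoms.*

*Proof.* Guess which atoms are true, consistently with $\Gamma$. The true atoms amount to $\mathrm{AS}(\Box G)$ for a regular set $G$. Each false atom, and the stability of each relevant coalition of losers, is a positive claim $k=(C_k,\Diamond T_k)$ with $T_k$ regular. Let $K$ be the set of these claims.

For $J\subseteq K$, let $\mathrm{Off}(J)$ be the set of states from which some profile satisfies all claims in $J$. Let $\mathrm{On}(J)$ be the set of states from which some profile satisfies them together with $\mathrm{AS}(\Box G)$. We must decide whether $s_0\in\mathrm{On}(K)$.

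*Fixed points.* Put $\mathrm{Safe}=\mathrm{On}(\emptyset)$. Its complement is the least set containing $S\setminus G$ and every state at which each allowed joint action has a possible successor in the set.

Fix $s$, $J$ and a *support* $B$, that is, a non-empty set of allowed actions for each player. A *demand* is a pair $(k,b)$, where $k\in J$, $s\notin T_k$, and $b$ is an allowed joint action of $C_k$. A successor *serves* $(k,b)$ if it is possible when $C_k$ plays $b$ and the others play in $B$. It is *expected* if it is possible when everybody plays in $B$.

A *cover* consists of distinct successors $t_1,\dots,t_r$ and sets $J_1,\dots,J_r\subseteq K$, such that each demand $(k,b)$ is served by some $t_j$ with $k\in J_j$. We may take $r$ at most the number of demands. Then $\mathrm{Off}$ and $\mathrm{On}$ are the least families closed under the following rules.

- $s\in\mathrm{Off}(J)$ if some support has a cover with $t_j\in\mathrm{Off}(J_j)$ for all $j$.
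- $s\in\mathrm{On}(J)$ if $s\in\mathrm{Safe}$ and some support, all of whose expected successors are in $\mathrm{Safe}$, has a cover with $t_j\in\mathrm{On}(J_j)$ for the expected $t_j$ and $t_j\in\mathrm{Off}(J_j)$ for the others.

Indeed, a derivation yields a profile: play uniformly on $B$, continue recursively at the $t_j$, and, in the case of $\mathrm{On}$, play safely at the other expected successors.

Conversely, suppose a profile satisfies the claims in $J$. By compactness of the set of pure deviations, there is $m$ such that, for each $k\in J$, every deviation of $C_k$ reaches $T_k$ within $m$ steps with positive probability. Induction on $m$ gives a derivation, labelling each successor with the claims met from it within $m-1$ steps.

*The iterates are effectively regular.* Let $\mu^-$ be $\mu$ without its last letter. The channel content of a successor of $l\cdot\mu$ lies in exactly one of the following classes:

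- the subwords of $\mu^-$ (an empty class if $\mu=\epsilon$);
- the other subwords of $\mu$;
- for each message $c$, the subwords of $c\mu$ that are not subwords of $\mu$.

Given $l$ and $B$, the location and class of a successor determine whether it is expected and which demands it serves.

Represent words of the first two classes by their leftmost embeddings in $\mu$, and the others by their rightmost embeddings in $c\mu$. The class is recognised by whether the embedding uses the last position of $\mu$, or the first position of $c\mu$, respectively. These representations are unique and definable in monadic second-order logic. So the existence of $r$ distinct successors, of given classes and in given regular sets, is an effectively regular condition on $\mu$.

*The iterations terminate.* Write $l\cdot\mu\sqsubseteq l\cdot\mu'$ if $\mu$ is a subword of $\mu'$ and the two are both empty or end in the same letter. This is a well-quasi-order [1]. Going up in it preserves the allowed actions and enlarges the successor set of each joint action.

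We compute $\mathrm{Safe}$, then $\mathrm{Off}$, then $\mathrm{On}$. For $\mathrm{On}$, fix a location, a last letter, a support and a set of demands. Consider the states at which these demands can be covered by expected successors from the current iterates. They form an upward-closed set, which grows with the iteration.

The next iterate is a fixed Boolean combination of these finitely many sets and of regular sets already computed. Increasing chains of upward-closed sets stabilise, so the iteration stops. The same argument applies to $\mathrm{Off}$, using all successors, and to the complement of $\mathrm{Safe}$. ∎

## 9 Concluding Remarks

Stan et al. [1] conjectured that a reduction from Nash equilibria to 2.5-player games would need concurrent actions and counting strategies. On finite arenas, our final game $\mathcal H$ is turn-based. Independent randomisation, numerical probabilities and infinite memory all enter through the local games, which real arithmetic decides. On lossy channel arenas with reachability goals, Theorem 15 rules out an effective reduction to any decidable class of games.

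Three questions remain open. The first is whether Theorem 15 survives when actions are public, since its proof relies on an invisible deviation. The second is whether Theorem 16 extends to subgame-perfect equilibria. The third concerns strong equilibria with $\mathrm{NZ}$ goals when deviating players cannot correlate their actions.

## Appendix: Proof of Lemma 8

Following Martin [12], consider a game on pairs $(h',c')$, starting at $(h,c)$. Player I picks a function $f$ from the successors of $h'$ to $[0,1]$, with $\mathbb E_{\sigma(h'),b}[f]\le c'$ for every $X$-avoiding $b$. Player II picks a successor $t$, and the game continues at $(h't,f(t))$. Player I wins if the second coordinate ever equals $1$, or if the play lies outside $E$.

A winning strategy of I defines the required function $u$. By (F1), it remains to refute the existence of a winning strategy of II.

Fix such a strategy, and a position $(h',c')$ reached under it with $c'>0$. Let $m(t)$ be the supremum of $f(t)$ over the legal $f$ to which II answers $t$, with $m(t)=0$ if there is none. Some $X$-avoiding $b$ has $\mathbb E_{\sigma(h'),b}[m]\ge c'$. Otherwise $f=\min(1,m+\eta)$ would be legal for small $\eta>0$. The answer $t$ to it would satisfy $f(t)\le m(t)$, forcing $f(t)=1$, and II would lose.

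Given $\varepsilon>0$, define a pure deviation that simulates this game and plays such an action $b$ at each step. Suppose the $j$-th step, for $j\ge1$, leads to $t$. If $m(t)>0$, continue the simulation with a legal $f$ to which II answers $t$ and with $f(t)>\max(0,m(t)-\varepsilon2^{-j})$. If $m(t)=0$, stop the simulation and regard the second coordinate as $0$ from then on.

At every step, the second coordinate lies in $[0,1]$ and has expectation at least $c-\varepsilon$. So with probability at least $c-\varepsilon$ the simulation never stops. In that case only $X$-avoiding actions are used, and the play lies in $E$ because II wins. As $\varepsilon$ is arbitrary, $\mathrm{val}_X(h,E)\ge c$, a contradiction. ∎
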